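# A short proof of the Fintushel–Stern theorem on 4-manifolds with one basic class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fintushel and Stern associated to a knot $K$ of genus $g$ a 4-manifold $Z_K$. When the Alexander polynomial of $K$ has degree $g$, they showed that $Z_K$ has one basic class up to sign, and that its Seiberg–Witten invariant is the leading coefficient, up to sign. We prove this without the knot surgery formula and without any gluing theorem along surfaces of higher genus. Square-zero tori locate the basic class. Its invariant is then identified with the determinant of a Seifert matrix, because both depend linearly on surgery coefficients.

## 1. Introduction

### The construction

We recall the manifolds of [1]. Let $X$ be an elliptic K3 surface with a section $S$ and a cusp fibre. A regular neighbourhood of their union is a *nucleus*. Choose three regular fibres $T,T',T''$ in it. The complement of this nucleus contains two further disjoint nuclei [8].

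Let $K\subset S^3$ be a knot with exterior $E$, zero-surgery $M_K$, and a Seifert surface $V$ of genus $g\ge1$. The fibre sum of $X$ and $S^1\times M_K$ along $T$ and $S^1\times(\text{meridian})$ is
$$X_K=(X\setminus\nu T)\cup(S^1\times E).$$
The punctured section and $\{\mathrm{pt}\}\times V$ join to form a closed surface. Smoothing its intersection with $T'$ gives a surface $\Sigma'$ of genus $g+1$ and square $0$.

Zero-surgery on the left-handed trefoil $K'$ is a torus bundle over the circle. Its monodromy $\varphi\in SL_2(\mathbb Z)$ has characteristic polynomial $t^2-t+1$. Let $Y$ be the fibre sum of $g+1$ copies of the torus bundle $S^1\times M_{K'}\to T^2$, with the standard identification of fibres. It is a bundle with torus fibre $F$ and a square-zero section $C$ of genus $g+1$. Put
$$Z_K=X_K\#_{\Sigma'=C}Y .$$
Any gluing of the normal circle bundles is allowed here, including the spin gluing chosen in [1].

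Let $\Sigma\subset Z_K$ be any parallel copy of $\Sigma'$. The punctured tori $T''$ and $F$ join to form a surface $\tau$ of genus $2$. We use the same letter for a surface, its homology class and the Poincaré dual class. Then
$$\Sigma^2=\tau^2=0,\qquad \tau\cdot\Sigma=1 .$$

**Theorem.** *Let $k=2g\,\tau+2\Sigma$, and let $a_g$ be the coefficient of $t^g$ in the symmetrized Alexander polynomial $\Delta_K(t)$. Then $Z_K$ is simply connected and of simple type, its Seiberg–Witten invariant vanishes on all classes other than $\pm k$, and*
$$|\mathrm{SW}_{Z_K}(\pm k)|=|a_g| .$$
*In particular, if $\Delta_K$ has maximal degree $g$, then $Z_K$ has exactly one basic class up to sign.*

This contains the main theorem of [1] (Theorem 3.2 there) and the vanishing statement that follows it. The exclusion of $g=0$ is implicit in [1].

### Previous work and what is new

The theorem is due to Fintushel and Stern [1], who generalized the construction by the same method in [4, §2]. I know of no simpler proof in the literature. Their proof finds generators of $H_2(Z_K)$, including genus two surfaces of square $2$ drawn from the trefoil, and shows that rim tori are null-homologous. Besides the adjunction inequality and Taubes's theorem, it uses:

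- the Morgan–Szabó–Taubes product formula along $S^1\times\Sigma$ [11];
- the knot surgery formula [2], whose proof uses the torus surgery formula of [10], further gluing theorems, and Hoste's description of sewn-up link exteriors;
- a criterion for simple type from [3].

The proof below uses none of these three results. It has two new steps.

1. **The basic class (§2).** The bundle $Y$ is a product over a subsurface of genus $g$. This exhibits enough square-zero tori to locate the basic class. No generating set for $H_2$, rim tori or pictures are needed. The final inequality in this step is that of [1].
2. **Its invariant (§§3–4).** An elementary lemma about framed links reduces the computation to one symplectic example. The only gluing result needed is the torus surgery formula, which says nothing about knots or surfaces of higher genus.

Thus the gauge theory used here is a proper subset of that underlying [1]. A page of Kirby calculus replaces both the product formula and the knot surgery formula.

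Computing Seiberg–Witten invariants from a symplectic model by torus surgeries is a known method; see [12], [2], [4, §5] and [6]. The lemma of §3 is in the spirit of work of Baldwin–Bloom and Culler on generation by surgery triangles (see [16]), and of Li and Ye's axiomatic treatment of sutured Euler characteristics [17]. We do not use their results.

### Results quoted

Let $Z$ be a closed oriented 4-manifold with $b^+>1$.

**(A) Basic properties** [15, 9]. There are finitely many basic classes, and $|\mathrm{SW}(-c)|=|\mathrm{SW}(c)|$. Every basic class $c$ satisfies $c^2\ge 2e(Z)+3\,\mathrm{sign}(Z)$. Simple type means that equality always holds. If $B$ is an embedded connected surface of square $0$ and genus $h\ge1$, then $|c\cdot B|\le 2h-2$.

**(B) Symplectic manifolds.** The canonical class of a symplectic $Z$ has invariant $\pm1$ [13]. An oriented surface bundle over a surface with a section has a symplectic form making the fibres and the section symplectic [14]. A fibre sum along square-zero symplectic surfaces is symplectic, for any gluing of the normal bundles. Two symplectic surfaces, one on each side, that meet the gluing surfaces once, transversely and positively, join to form a symplectic surface [7, §1].

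**(C) Torus surgery** ([10]; see also [5, §6]). Let $M$ be a compact oriented 4-manifold with $\partial M=T^3$ and $b^+(M)>1$. For primitive $\gamma\in H_1(\partial M)$, let $M_\gamma$ be the filling by $T^2\times D^2$ that kills $\gamma$. For suitable homology orientations of the $M_\gamma$, the following holds. For each spin$^c$ structure on $M$ that is trivial on $\partial M$, the sum of $\mathrm{SW}_{M_\gamma}$ over its extensions is a linear function of $\gamma$.

By (A) applied to the core torus, all nonzero invariants of $M_\gamma$ occur in these sums.

## 2. The basic class

**Proposition.** *The manifold $Z_K$ is simply connected and of simple type, and every basic class equals $\pm k$.*

*Proof.* The sphere $S$ meets $T$ once, so $X\setminus T$ is simply connected. Since $\pi_1E$ is normally generated by a meridian, $X_K$ is simply connected. The cusp fibre is a topological sphere meeting $\Sigma'$ once, so $X_K\setminus\Sigma'$ is simply connected too. As $\pi_1Y=\mathbb Z^2\rtimes\pi_1C$ and $\det(\varphi-1)=1$, van Kampen's theorem gives
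$$\pi_1Z_K=\pi_1Y/\langle\!\langle\pi_1C\rangle\!\rangle=\mathbb Z^2/(\varphi-1)\mathbb Z^2=0 .$$
By additivity, $e(Z_K)=24+4g$ and $\mathrm{sign}(Z_K)=-16$. Hence
$$b^+=2g+3,\qquad 2e+3\,\mathrm{sign}=8g .$$

The monodromy of $Y$ around a loop $\gamma$ in the base $C$ is $\varphi^{\gamma\cdot\delta}$, where $\delta\in H_1(C)$ is the sum of the $S^1$ factors of the $g+1$ summands. This class is primitive, so it is represented by one nonseparating simple closed curve. The complement of that curve has genus $g$, and over it $Y$ is a product in which the section is constant.

Choose standard curves $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ in this complement, avoiding the fibre used in $\tau$. Choose curves $u,v\subset F$ that meet once and avoid the section. The pairs of square-zero tori
$$(\alpha_i\times u,\ \beta_i\times v),\qquad(\alpha_i\times v,\ \beta_i\times u)$$
span $2g$ hyperbolic planes in $H_2(Z_K)$. Each of the two unused nuclei gives another hyperbolic plane spanned by square-zero tori, namely its fibre and the smoothed union of its fibre and section.

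These $2g+2$ planes and $\langle\tau,\Sigma\rangle$ are mutually orthogonal. Since $b^+=2g+3$, their common orthogonal complement is negative definite.

By (A), a basic class $c$ is orthogonal to all these tori. So $c=a\tau+b\Sigma+w$ with $w$ in the negative definite complement. Also by (A),
$$|a|=|c\cdot\Sigma|\le2g,\qquad |b|=|c\cdot\tau|\le2,$$
and therefore
$$8g\le c^2=2ab+w^2\le8g .$$
Equality forces $w=0$ and $(a,b)=\pm(2g,2)$. It also proves simple type. ∎

## 3. A lemma on framed links

Let $R$ be a compact connected oriented surface with one boundary component, and let $I=[0,1]$. Let $L=L_1\cup\dots\cup L_n$ be a link in the interior of $R\times I$. After choosing reference framings, we describe its integral framings by vectors $x\in\mathbb Z^n$. Write $N(L,x)$ for the result of surgery.

Call a function $f(L,x)\in\mathbb Z_{\ge0}$ *admissible* if it depends only on the diffeomorphism type of $N(L,x)$ relative to the boundary and satisfies the following conditions.

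**(i)** $f(\emptyset)=1$.

**(ii)** With the other framings fixed, $f(L,x)=|ax_i+b|$, where $a$ is the value of $f$ on $L\setminus L_i$ and $b$ is independent of $x_i$.

**(iii)** $f(L,x)=0$ if some component lies in a level surface below all the other components, has the surface framing, and bounds no disc in that surface.

**Lemma.** *If $f$ is admissible, then $f(L,x)$ is the order of $H_1(N(L,x),R\times0)$, where an infinite order is read as $0$.*

*Proof.* We first check that this order is admissible. The first homology of the link exterior relative to $R\times0$ is free on the meridians. The surgery curves give a square presentation matrix $\Lambda+\mathrm{diag}(x)$, with $\Lambda$ independent of $x$. The order is the absolute value of its determinant. Condition (i) is clear, (ii) is expansion along a row, and in (iii) a row is zero.

It remains to show that there is at most one admissible function. We repeatedly use the fact that two polynomials with the same absolute value on $\mathbb Z^n$ agree up to sign.

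**Step 1: removing the absolute value.** *There is a unique rational polynomial $P_L(x)$, of degree at most one in each variable and with coefficient $1$ on $x_1\cdots x_n$, such that $f(L,x)=|P_L(x)|$. The coefficient of $x_i$ in $P_L$ is $P_{L\setminus L_i}$.*

Uniqueness is clear. For existence, start with $P_\emptyset=1$ and suppose that $P'=P_{L\setminus L_n}$ has been found. By (ii) and interpolation, $f(L,x)^2$ is a polynomial of degree at most two in each variable, of the form
$$P'^2x_n^2+2q_1x_n+q_0,\qquad q_1^2=P'^2q_0 .$$
The rational function $q_1/P'$ has square $q_0$, so it is a polynomial by unique factorization. Take $P_L=P'x_n+q_1/P'$. The last assertion follows because any component can be listed last.

**Step 2: a skein relation.** *Consider a crossing between different components $L_1,L_2$ in a diagram on $R$. Let $L'$ be obtained by changing it, and let $L^0$ be either of its two smoothings. There are $\varepsilon=\pm1$ and $m\in\mathbb Z$, independent of $f$, such that*
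$$P_{L'}(x_1-\varepsilon,x_2-\varepsilon,y)=P_L(x_1,x_2,y)-\varepsilon P_{L^0}(x_1+x_2+m,y), \tag{1}$$
*where $y=(x_3,\dots,x_n)$.*

Draw the crossing as a vertical two-strand braid $\sigma^\varepsilon$, with $\sigma$ the right-handed half twist, so that the chosen smoothing is the horizontal one. Encircle both strands just below the crossing by an unknot $U$ with framing $z$.

If $z=\varepsilon$, blowing down $U$ changes the crossing and subtracts $\varepsilon$ from $x_1$ and $x_2$.

If $z=0$, slide $L_1$ over $L_2$ along a short horizontal band, so that it no longer passes through $U$. Then $U$ is a $0$-framed meridian of $L_2$, and both can be deleted. What remains is $L^0$, and the merged component has a framing of the form $x_1+x_2+m$.

By Step 1 and the case $z=0$, there is a sign $\eta$ with
$$P_{L\cup U}=zP_L(x_1,x_2,y)+\eta P_{L^0}(x_1+x_2+m,y).$$
Put $z=\varepsilon$ and normalize the coefficient of $x_1\cdots x_n$ to be $1$. This gives
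$$P_{L'}(x_1-\varepsilon,x_2-\varepsilon,y)=P_L(x_1,x_2,y)+\varepsilon\eta P_{L^0}(x_1+x_2+m,y).$$
Now compare the coefficients of $x_1x_3\cdots x_n$, as polynomials in $x_2$. We get $P_{L_2}(x_2-\varepsilon)=P_{L_2}(x_2)+\varepsilon\eta$. Since $P_{L_2}$ is monic and linear, $\eta=-1$. This proves (1).

**Step 3: induction.** Take two admissible functions, and call $L$ *good* if they give the same polynomial $P_L$. By (1), if two of $L,L',L^0$ are good, so is the third. We show that every link is good by induction on the number of crossings in a diagram, and then on the number of components. The empty link is good.

Suppose some component crosses itself. Orient it, and draw the crossing as a half twist $s$ with both strands pointing upwards. Let $L(j)$ be obtained by replacing $s$ with $s^j$, and let $L(\infty)$ be the horizontal smoothing. Then $L(1)=L$, while $L(0)$ and $L(\infty)$ are good by induction.

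In $L(0)$, and hence in $L(2)$, the two strands belong to different components. Changing one crossing of $s^2$ gives $L(0)$, and the two smoothings of that crossing give $L(\infty)$ and $L$. The first smoothing shows that $L(2)$ is good. The second then shows that $L$ is good.

Suppose instead that no component crosses itself. All smoothings are good by induction, so crossing changes do not affect goodness. We may therefore assume that $L_1$ is a simple closed curve in a level below the other components. Measure $x_1$ from the surface framing, and write
$$P_L=x_1P'+q,\qquad P'=P_{L\setminus L_1}.$$
If $L_1$ bounds no disc in its level, then $q=0$ by (iii). If it bounds a disc, then $\pm1$ surgery on it changes nothing. So $(q+P')^2=(q-P')^2$, and again $q=0$. Thus $P_L=x_1P_{L\setminus L_1}$ for both functions, and $L$ is good by induction. ∎

## 4. The invariant of the basic class

**Reduction to a fibred knot.** Let $K_0$ be a fibred knot of genus $g$, such as the $(2,2g+1)$ torus knot, and let $V_0$ be its fibre. The exterior of $V_0$ in $S^3$ is a product $R\times I$, with $R\times0$ a push-off of $V_0$.

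Draw $V_0$ and $V$ as discs with $2g$ bands attached in the standard pattern. They differ by crossing changes of bands and full twists in bands. Each such move is realized, up to further full twists, by $\pm1$ surgery on a small circle around one or two bands. Hence surgery on some framed link $(L_V,x_V)$ in $R\times I$ turns $(S^3,V_0)$ into $(S^3,V)$. In particular, $N(L_V,x_V)$ is the exterior of $V$.

This identifies neighbourhoods of $V_0$ and $V$, so we can build $Z_{K_0}$ with the same gluing maps as $Z_K$. It contains $S^1\times R\times I$. Let $W$ be the closure of the complement of this piece. For any framed link in $R\times I$, set
$$Z(L,x)=W\cup\bigl(S^1\times N(L,x)\bigr).$$
Then $Z(\emptyset)=Z_{K_0}$ and $Z(L_V,x_V)=Z_K$. The two unused nuclei lie in $W$, so $b^+(W)>1$.

The Proposition holds for every choice of the parallel copy $\Sigma$, so we may choose a convenient one. Since $\Sigma'$ has square zero, the push-off $\{\mathrm{pt}\}\times R\times0$ of $V_0$ extends to a parallel copy $\Sigma\subset W$. Define
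$$f(L,x)=\Bigl|\sum_{c_1(\mathfrak s)\cdot\Sigma=2g}\mathrm{SW}_{Z(L,x)}(\mathfrak s)\Bigr|,$$
where $\mathfrak s$ runs over spin$^c$ structures. This depends only on $N(L,x)$ relative to its boundary. By the Proposition,
$$f(\emptyset)=|\mathrm{SW}_{Z_{K_0}}(k)|,\qquad f(L_V,x_V)=|\mathrm{SW}_{Z_K}(k)|. \tag{2}$$

**The function $f$ is admissible.**

(i) The manifolds $S^1\times M_{K_0}$ and $Y$ are surface bundles with sections, and $S,T,T'$ are complex curves in the Kähler surface $X$. By (B), $X_{K_0}$ is symplectic, and so is the surface formed from $S$ and $V_0$. Smoothing its positive intersection with $T'$ shows that $\Sigma'$ is symplectic. Hence $Z_{K_0}$ is symplectic, and some class has invariant $\pm1$. That class is $\pm k$ by the Proposition, so $f(\emptyset)=1$.

(ii) Fix all framings except $x_i$. The manifolds $Z(L,x)$ are fillings of a single manifold with boundary $S^1\times\partial\nu L_i$. They kill the classes $\lambda_i+x_i\mu_i$, where $\lambda_i$ is the reference longitude and $\mu_i$ is the meridian. Killing $\mu_i$ instead amounts to deleting $L_i$. Summing (C) over the spin$^c$ structures with $c_1\cdot\Sigma=2g$ gives (ii).

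(iii) In this case the projection of the lowest component to $R\times0$ bounds a disc in $N(L,x)$. This curve bounds no disc in $\Sigma$, since it bounds none in $R$ and $\Sigma\setminus R$ has genus one. Compress $\Sigma$ along the disc. The result is homologous to $\Sigma$. It is either one surface of genus $g$, or two disjoint surfaces of positive genera adding up to $g+1$.

In the second case, one component lies in $\{\mathrm{pt}\}\times N(L,x)$ and so has square zero. The other then has square zero as well. In both cases (A) gives $|c\cdot\Sigma|\le2g-2$ for every basic class $c$. Thus $f(L,x)=0$.

**Conclusion.** By (2) and the Lemma, $|\mathrm{SW}_{Z_K}(k)|$ is the order of the cokernel of the push-off map
$$H_1(V)\longrightarrow H_1(S^3\setminus V).$$
In Alexander dual bases, this map is given by a $2g\times2g$ Seifert matrix $\Theta$. Since $\Delta_K(t)=t^{-g}\det(t\Theta-\Theta^{T})$, we obtain
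$$|\mathrm{SW}_{Z_K}(k)|=|\det\Theta|=|a_g| .$$
Together with the Proposition, this proves the Theorem. ∎
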